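\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\SUB}{\mathbf{SUB}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\Var}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DD}{\mathbin{D}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\Rel}[1]{\textup{(R$_{#1}$)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\DeclareMathOperator{\J}{J}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{stat}{\name}
\newcommand{\name}{testing}
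\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Local finiteness of lattice varieties is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what can be decided about the variety of lattices defined by a
given identity. Our results are the following:
\begin{itemize}
\item[(1)] No algorithm decides whether this variety is locally finite,
whether it is generated by a finite lattice, whether it is generated by its
finite members, or whether its equational theory is decidable. This remains
so for identities that imply join-semidistributivity.

\item[(2)] There is a lattice $L$ with $326$ elements such that no algorithm
decides whether an identity defines the variety generated by $L$. Every
finite lattice is a direct factor of a finite lattice with this property.

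\item[(3)] Every two-generated group gives rise to a lattice variety that is
finitely based (resp., locally finite, generated by its finite members) if{f}
the group is finitely presented (resp., finite, residually finite).

\item[(4)] In contrast, the subvarieties of the variety $\SUB_2$ of Semenova
and Wehrung admit a complete and effective classification.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a poset $P$, write $\Co(P)$ for the lattice of its order-convex subsets.
Let $\SUB$ consist of the lattices that embed into some $\Co(P)$, and let
$\SUB_n$ consist of those for which $P$ can be chosen of length at most $n$.
All these lattices are \jsd. M. Semenova and F. Wehrung showed in
\cite{SeWe1} that $\SUB$ is a finitely based variety, and they went on to
prove the following, see \cite[Theorems~4.10, 6.4, and~7.1]{SeWe2}:

\begin{all}{Theorem}
Each $\SUB_n$, for $n\geq1$, is a finitely based variety. It is locally
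finite if{f} $n\leq2$.
\end{all}

Thus two closely related finite systems of identities give opposite answers
to the Burnside problem, and each answer needs its own argument. The same
paper asks for a classification of varieties of this kind
\cite[Problems~2 and~5]{SeWe2}. Behind this lies a general question. Given a
finite basis of a lattice variety, can one tell whether the variety is locally
finite, or whether it is generated by a finite lattice?

We prove that one cannot. Denote by $\Var(L)$ the variety generated by a
lattice~$L$. The case $K=\set{0}$ of our Theorem~\ref{T:Main} reads as follows:

\begin{all}{Main Theorem}
There are a lattice $L$ with $326$ elements and a computable sequence
$\seq{\eps_n\mid n<\omega}$ of lattice identities such that:
\begin{enumerate}
\item each $\eps_n$ defines a variety of \jsd\ lattices, which either equals
$\Var(L)$ or has an undecidable equational theory;

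\item the set of all $n$ such that $\eps_n$ defines $\Var(L)$ is not recursive.
\end{enumerate}
\end{all}

Consequently, all the properties listed in items (1) and (2) of the abstract
are undecidable (Corollary~\ref{C:Rice}). The theorem comes from a transfer
principle, Theorem~\ref{T:Transfer}, that turns two-generated groups into
lattice varieties. We also obtain the following results:

\begin{itemize}\em
\item[---] There is a finitely based variety of \jsd\ lattices that is not
locally finite, although all its finite members lie in $\Var(L)$
\textup{(}see Corollary~\textup{\ref{C:Burnside})}.

\item[---] The subvarieties of $\SUB_2$ correspond to the lower subsets of
$\setm{(k,l)\in\omega^2}{k\leq l}$. All of them are finitely based, and it is
decidable which are finitely generated \textup{(}see
Theorem~\textup{\ref{T:SUB2})}. This solves \cite[Problem~5]{SeWe2}.
\end{itemize}
The lattice $L$ does not belong to $\SUB$, and we leave open whether local
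finiteness is decidable for subvarieties of $\SUB$ (Problem~\ref{Pb:SUB}).

Let us compare the Main Theorem with earlier work. For a finite lattice $K$,
the variety $\Var(K)$ is finitely based by R. McKenzie \cite{McK}, so the
identities that define it form a recursively enumerable set. This set is
recursive whenever $\Var(K)$ has finitely many covers, all finitely generated,
since it is then enough to evaluate the identity in finitely many finite
lattices. This applies to $M_3$ and $N_5$, see P. Jipsen and H. Rose
\cite{JiRo}, and the Finite Height Conjecture predicted it for every $K$.
J.\,B. Nation \cite{Nat} refuted the conjecture, which closed this route to an
algorithm but did not exclude others.

R. Freese \cite{Fre} proved that the equational theory of modular lattices is
undecidable. Hence one cannot decide whether an identity defines the modular
variety. The obstacle there is to check that the identity \emph{holds} in the
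variety, and that is a finite computation for $\Var(L)$. The undecidability
theorems of P. Perkins \cite{Per} and G.\,F. McNulty \cite{McN} concern
arbitrary equations, which need not imply the lattice axioms. The closest
analogue that we know is the theorem of A.\,V. Chagrov \cite{Cha} on
axiomatizations of tabular normal modal logics; see T. Takahashi \cite{Tak} for
a recent account. Modal algebras come with constants and a unary operation, and
in a lattice both have to be simulated by variables that may take any values.

Our construction inflates part of a finite lattice, with a twist along some
cycles. That idea, which grew out of A. Day's doubling \cite{Day}, is due to
Nation \cite{Nat} and was developed by Freese, McNulty, and Nation \cite{FMN}.
We use a directed version, which keeps the lattices \jsd, with three cycles,
each of which generates the finite lattice. As a result, a sublattice either
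carries the whole group action or none of it. This allows us to prove that the
inflated lattices generate a finitely based variety, in which group relations
become lattice identities.

\section{Basic concepts}\label{S:Basic}

Identities are written with $\wedge$ and $\vee$ only, and the lattice axioms
are always assumed. A variety is \emph{finitely generated}, if it has the form
$\Var(K)$ for a finite lattice $K$. For a finitely based variety, each of the
following properties implies the next one: finite generation, local finiteness,
generation by the finite members, decidability of the equational theory.

A finite set of identities can be effectively replaced by a single one. Indeed,
if $s_0=t_0$ and $s_1=t_1$ have no variable in common, then they are together
equivalent to $s_0\wedge s_1=t_0\wedge t_1$. To recover $s_0=t_0$, give the
value $s_0\vee t_0$ to all variables of the other identity, and symmetrically.

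A lattice is \emph{\jsd}, if $x\vee y=x\vee z$ implies
$x\vee y=x\vee(y\wedge z)$. This property passes to homomorphic images of
finite lattices; see \cite{FJN} for this and other standard facts. We shall use
McKenzie's theorem quoted above, and \emph{J\'onsson's Lemma} \cite{Jon}: every
subdirectly irreducible member of the variety generated by a class of lattices
is a homomorphic image of a sublattice of an ultraproduct of members of that
class.

Throughout the paper, we put
 \[
 \Phi=\seq{g_0,g_1,g_2\mid g_0g_1g_2=1}.
 \]
This is the free group on $g_0$ and $g_1$. Since $g_0^{-1}=g_1g_2$,
$g_1^{-1}=g_2g_0$, and $g_2^{-1}=g_0g_1$, the three elements $g_j$ generate
$\Phi$ \emph{as a monoid}. A \emph{$\Phi$-lattice} is a bounded distributive
lattice $D$, possibly with one element, on which $\Phi$ acts by automorphisms.
Homomorphisms and $\Phi$-sublattices are required to respect the bounds and the
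action. For a quotient group $G$ of $\Phi$, the powerset $\PP(G)$ is a
$\Phi$-lattice under left translation. For trivial $G$ this is the two-element
chain $\two$.

\begin{lemma}\label{L:Prime}
Let $D$ be a $\Phi$-lattice on which $\Phi$ acts through its quotient $G$. For
each prime filter $F$ of $D$, the rule
$\rho_F(d)=\setm{g\in G}{g^{-1}d\in F}$ defines a homomorphism
$\rho_F\colon D\to\PP(G)$. These maps separate the elements of $D$, and they
send every $\Phi$-fixed element to either $\es$ or $G$.
\end{lemma}

\begin{proof}
Each condition $g^{-1}d\in F$ defines a prime filter, and
$\rho_F(gd)=g\rho_F(d)$. Moreover, $1\in\rho_F(d)$ if{f} $d\in F$, and prime
filters separate the elements of~$D$. The last assertion is clear.
\end{proof}

From group theory we need the Novikov--Boone theorem, by which some finitely
presented group has an unsolvable word problem, and C.\,McA. Gordon's version of
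the Adian--Rabin construction. For the latter, see C.\,F. Miller
\cite[Lemma~3.6]{Mil} or M. Chiodo \cite[Theorem~2.4 and Corollary~2.5]{Chi}.

\begin{proposition}\label{P:AR}
From a finite presentation of a group $\Pi$ and a word $w$ in its generators,
one can compute a finite presentation on two generators of a group $\Pi(w)$ such
that $\Pi(w)$ is trivial if $w=1$ in $\Pi$, while $\Pi$ embeds into $\Pi(w)$
otherwise.
\end{proposition}

The references give a presentation on more generators, together with two words
that generate the group. One expresses the old generators in terms of these two
by enumerating consequences of the relations, and then applies Tietze
transformations.

\section{The lattices $\BB(D)$}\label{S:BD}

Fix an integer $m\geq3$ and put $H=(\ZZ/2m\ZZ)\cup\set{\alpha,\beta}$, where
$\alpha$ and $\beta$ are two new elements. For $j\in\set{0,1,2}$, arrange the
elements of $H$ around a circle following Walecki's zigzag pattern
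 \[
 \alpha,\ \beta,\ j,\ j+1,\ j-1,\ j+2,\ j-2,\ \dots,\ j+m-1,\ j-m+1,\ j+m.
 \]
Any two consecutive elements form a \emph{vertex} $\set{h,h'}$. Any three
consecutive elements $h$, $h'$, $h''$ give an \emph{arc}
$e\colon\set{h,h'}\to\set{h',h''}$, with \emph{support} $\ol{e}=\set{h,h',h''}$.
We obtain a directed cycle of length $2m+2$ through the vertex
$o=\set{\alpha,\beta}$, and we call it the \emph{$j$-th circuit}. Let $\Gamma$
be the union of the three circuits. We put $\gamma_e=g_j$ if $e$ is the arc of
the $j$-th circuit that ends at $o$, and $\gamma_e=1$ for all other arcs.

A vertex $p$ is \emph{tight} in a subset $A$ of $H$, if $p\subsetneq A$ and $A$
is not the support of an arc incident with $p$. In that case $p$ is tight in
every set containing $A$.

\begin{lemma}\label{L:Gamma}
The following statements hold:
\begin{enumerate}
\item Distinct circuits have only the vertex $o$ in common, and distinct arcs
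have distinct supports.

\item The supports of the arcs of any one circuit generate the lattice $\PP(H)$.

\item For every $h\in H$, there is a vertex $p$ that is tight in $p\cup\set{h}$.

\item The identity is the only permutation of $H$ that induces an automorphism
of the directed graph $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertices of the $j$-th circuit are $o$, $\set{\beta,j}$,
$\set{j+m,\alpha}$, and pairs of residues with sum $2j$ or $2j+1$. This gives
the first assertion. Distinct arcs of one circuit have distinct supports. Two
arcs with the same support have a common end, because a three-element set
contains only three pairs. If they lie on distinct circuits, this end is $o$.
But the six arcs incident with $o$ have the distinct supports $o\cup\set{j}$
and $o\cup\set{j+m}$, for $j\in\set{0,1,2}$.

(2) The singleton $\set{h}$ is the intersection of the triple that ends with $h$
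and the triple that begins with $h$.

(3) Take a vertex $p\neq o$ of the $0$-th circuit such that $h$ lies in the
support of neither of the two arcs incident with $p$. At most five of the $2m+2$
vertices are excluded.

(4) Such a permutation fixes $o$, the only vertex with three outgoing arcs, and
it sends the $0$-th circuit to the $j$-th circuit for some $j$. Each arc brings
in one new element of $H$. Comparing these elements along the two circuits, we
see that the permutation fixes $\alpha$ and $\beta$ and adds $j$ to every residue.
If $j\neq0$, it sends the vertex $\set{\beta,3-j}$ to $\set{\beta,3}$, which is
not a vertex.
\end{proof}

\begin{definition}\label{D:BD}
Let $D$ be a $\Phi$-lattice. An element $x$ of $\BB(D)$ consists of a subset
$\ol{x}$ of $H$, its \emph{support}, and a \emph{coordinate} $x(p)\in D$ for each
vertex $p$, subject to the following conditions:
\begin{itemize}
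\item[(B1)] $x(p)=0$ whenever $p\not\subseteq\ol{x}$;

\item[(B2)] $x(p)=1$ whenever $p$ is tight in $\ol{x}$;

\item[(B3)] $\gamma_ex(p)\leq x(q)$ whenever $e\colon p\to q$ is an arc and
$\ol{e}\subseteq\ol{x}$.
\end{itemize}
We order $\BB(D)$ componentwise, and we put $L=\BB(\two)$.
\end{definition}

Observe that (B3) follows from (B2) unless $\ol{x}=\ol{e}$. The three conditions
are preserved by componentwise meets. Furthermore, any $x$, $y\in\BB(D)$ have a
join $w$, given by $\ol{w}=\ol{x}\cup\ol{y}$ and
 \begin{equation}\label{Eq:Join}
 w(q)=\begin{cases}
 1,&\text{if }q\text{ is tight in }\ol{w},\\
 x(q)\vee y(q)\vee\gamma_e\bigl(x(p)\vee y(p)\bigr),
 &\text{if }\ol{w}=\ol{e}\text{ for an arc }e\colon p\to q,\\
 x(q)\vee y(q),&\text{otherwise}.
 \end{cases}
 \end{equation}
Indeed, every common upper bound lies above $w$, and $w$ satisfies (B1)--(B3)
because at most one arc has support $\ol{w}$. Hence $\BB(D)$ is a lattice, and
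$x\mapsto\ol{x}$ is a homomorphism onto $\PP(H)$. We denote its kernel by $\theta$.

A set that is neither a vertex nor the support of an arc is the support of
exactly one element. Let $a_h$ be the element with support $\set{h}$; the $a_h$
are the atoms of $\BB(D)$. For a vertex $p$ and $d\in D$, let $\seq{p,d}$ be the
element with support $p$ whose coordinate at $p$ is $d$. The map
$d\mapsto\seq{p,d}$ is an isomorphism from $D$ onto the interval
$[\seq{p,0},\seq{p,1}]$. The following formulas are read off directly from
\eqref{Eq:Join}. In \eqref{Eq:Move}, $e\colon p\to q$ is an arc and
$q\setminus p=\set{h}$.
 \begin{gather}
 \seq{p,0}=\bigvee_{h\in p}a_h,\qquad
 \seq{p,1}=\bigwedge_{h\notin p}\ \bigvee_{k\neq h}a_k;\label{Eq:Ends}\\
 (\seq{p,d}\vee a_h)\wedge\seq{q,1}=\seq{q,\gamma_ed};\label{Eq:Move}\\
 (x\wedge\seq{p,1})\vee\seq{p,0}=\seq{p,x(p)};\label{Eq:Read}\\
 x=\bigvee_{h\in\ol{x}}a_h\vee\bigvee_{p\subseteq\ol{x}}\seq{p,x(p)}.
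 \label{Eq:Build}
 \end{gather}
In particular, applying \eqref{Eq:Move} once around the $j$-th circuit takes
$\seq{o,d}$ to $\seq{o,g_jd}$.

\begin{proposition}\label{P:SD}
The lattice $\BB(D)$ is \jsd.
\end{proposition}

\begin{proof}
Let $w=x\vee y=x\vee z$ and put $w'=x\vee(y\wedge z)$. Since $\PP(H)$ is
distributive, $w$ and $w'$ have the same support. If $q$ falls under the first or
the third case of \eqref{Eq:Join}, then $w(q)=w'(q)$, by the distributivity of $D$.
In the second case, $p$ falls under the third case, so $w(p)=w'(p)$. Put
$c=x(q)\vee\gamma_ew(p)$. Then $w(q)=c\vee y(q)=c\vee z(q)$, whence
$w(q)=c\vee(y(q)\wedge z(q))=w'(q)$.
\end{proof}

By \eqref{Eq:Join}, a homomorphism $\varphi\colon D\to D'$ of $\Phi$-lattices,
applied to the coordinates, gives a lattice homomorphism
$\BB(\varphi)\colon\BB(D)\to\BB(D')$ that preserves supports. By
\eqref{Eq:Build}, it is surjective if $\varphi$ is. In particular, $L$ embeds into
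$\BB(D)$ whenever $D$ has more than one element. Since $H$ is finite, an
ultraproduct of lattices $\BB(D_i)$ is isomorphic to $\BB(D)$, where $D$ is the
corresponding ultraproduct of the $D_i$. Finally, Lemma~\ref{L:Prime} yields the
following:

\begin{lemma}\label{L:Regular}
If $\Phi$ acts on $D$ through $G$, then the support map and the homomorphisms
$\BB(\rho_F)$ together separate the elements of $\BB(D)$. In particular, $\BB(D)$
belongs to $\Var(\BB(\PP(G)))$.
\end{lemma}

\section{Sublattices and quotients of $\BB(D)$}\label{S:SubQuot}

We say that a sublattice of $\BB(D)$ is \emph{full}, if every subset of $H$ is the
support of one of its elements.

\begin{lemma}\label{L:Sub}
Let $S$ be a sublattice of $\BB(D)$.
\begin{enumerate}
\item If $S$ is full, then $S=\BB(D')$ for a $\Phi$-sublattice $D'$ of $D$.

\item If $S$ is not full, then distinct elements of $S$ with the same support are
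separated by support-preserving homomorphisms from $S$ to $L$. In particular,
$S\in\Var(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lattice $S$ contains all the $a_h$, thus all the elements
\eqref{Eq:Ends}. Hence $D_p=\setm{d\in D}{\seq{p,d}\in S}$ is a sublattice of $D$
containing $0$ and $1$. By \eqref{Eq:Move}, $\gamma_eD_p\subseteq D_q$ for every arc
$e\colon p\to q$. So $g_jD_o\subseteq D_o$ for all $j$. As the $g_j$ generate $\Phi$
as a monoid, $D_o$ is a $\Phi$-sublattice. For $p\neq o$ on the $j$-th circuit, we have
$D_o\subseteq D_p$ and $g_jD_p\subseteq D_o$, whence $D_p=D_o$. By \eqref{Eq:Read}
and \eqref{Eq:Build}, an element belongs to $S$ if{f} all its coordinates lie in $D_o$.

(2) By Lemma~\ref{L:Gamma}(2), the $j$-th circuit has an arc $e_j$ such that no
element of $S$ has support $\ol{e_j}$. Put $c_o=1$. For $p\neq o$ on the $j$-th
circuit, put $c_p=g_j$ if the path from $o$ to $p$ along the circuit uses $e_j$, and
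$c_p=1$ otherwise. Then
 \[
 c_q\gamma_e=c_p,\qquad\text{for every arc }e\colon p\to q
 \text{ other than }e_0,\ e_1,\ e_2.
 \]
Let $D^\circ$ be the lattice $D$ with the trivial action. For $x\in S$, keep the
support and replace each $x(p)$ by $c_px(p)$. The arcs $e_j$ play no role in (B3) or
in \eqref{Eq:Join} for elements of $S$. Hence, by the displayed equation, this defines
a lattice embedding of $S$ into $\BB(D^\circ)$. Now apply Lemma~\ref{L:Regular} with
$G$ trivial.
\end{proof}

\begin{lemma}\label{L:Quot}
Let $\psi$ be a congruence of $\BB(D)$. Then either $\theta\subseteq\psi$, or $\psi$ is
the kernel of $\BB(\varphi)$ for a surjective homomorphism $\varphi\colon D\to D'$ of
$\Phi$-lattices.
\end{lemma}

\begin{proof}
Write $d\equiv d'$, if $\seq{o,d}\mathbin{\psi}\seq{o,d'}$. This is a lattice
congruence of $D$. By \eqref{Eq:Move}, it is preserved by each $g_j$, thus by $\Phi$.
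Moving from $o$ to a vertex $p$, and then on from $p$ to $o$, we see that
$\seq{p,d}\mathbin{\psi}\seq{p,d'}$ if{f} $d\equiv d'$. By \eqref{Eq:Read} and
\eqref{Eq:Build}, two elements $x$ and $y$ with the same support are therefore
$\psi$-related if{f} $x(p)\equiv y(p)$ for all $p$. So if $\psi\subseteq\theta$, we may
take $D'=D/{\equiv}$.

Otherwise, there are $x\mathbin{\psi}y$ and $h\in\ol{x}\setminus\ol{y}$. Meeting with
$a_h$, we obtain $a_h\mathbin{\psi}0$. Choose $p$ tight in $p\cup\set{h}$. Then
$\seq{p,0}$ is $\psi$-related to $\seq{p,0}\vee a_h$, whose coordinate at $p$ is $1$.
By \eqref{Eq:Read}, $0\equiv1$, and thus $\theta\subseteq\psi$.
\end{proof}

\begin{corollary}\label{C:L}
The lattice $L$ has $2^{2m+2}+18m+16$ elements, that is, $326$ for $m=3$. It is
generated by its atoms, its least nonzero congruence is $\theta$, and it has no
nontrivial automorphism.
\end{corollary}

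\begin{proof}
The number of elements with support $A$ is two if $A$ is one of the $6m+4$ vertices,
three if $A$ is the support of one of the $6m+6$ arcs, and one otherwise. Generation
follows from \eqref{Eq:Ends} and \eqref{Eq:Build}. The assertion about $\theta$
follows from Lemma~\ref{L:Quot}.

An automorphism of $L$ permutes the atoms, so it induces a permutation of $H$, which
determines it. By the count above, this permutation preserves the vertices and the
supports of arcs. For an arc $e\colon p\to q$, the element $\seq{p,1}$ lies below
exactly one of the three elements with support $\ol{e}$, and $\seq{q,1}$ lies below
exactly two. If the third pair $r\subseteq\ol{e}$ is a vertex, then $\seq{r,1}$ lies
below all three. So the permutation preserves the arcs, and Lemma~\ref{L:Gamma}(4)
applies.
\end{proof}

\section{Frames}\label{S:Frames}

From now until the end of Section~\ref{S:Rg}, we fix a finite lattice $K$ such that
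$L\notin\Var(K)$. The main case is the one where $K$ has one element and $m=3$. By
J\'onsson's Lemma, any finite $K$ will do, provided that $m$ is chosen with $|L|>|K|$.
We denote by $\WW$ the variety generated by $K$ and all the lattices $\BB(D)$.

Our next task is to recognize the tuple $\vec a=\seq{a_h\mid h\in H}$ by means of
lattice terms.

\begin{lemma}\label{L:Terms}
There are terms $u_0$ and $v_0$, in variables $\vec z=\seq{z_h\mid h\in H}$, with the
following properties:
\begin{enumerate}
\item $u_0\leq v_0$ holds in every lattice;

\item $u_0(\vec a)=\seq{o,0}$ and $v_0(\vec a)=\seq{o,1}$ in $L$;

\item $u_0$ and $v_0$ agree on all other tuples from $L$, and on all tuples from $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the free lattice on $\vec z$ in $\Var(K\times L)$; it is finite. Let
$f\colon N\to L$ be the surjective homomorphism that sends $\vec z$ to $\vec a$.
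Consider a homomorphism $f'$ from $N$ to $K$ or to $L$ such that
$\ker f'\subseteq\ker f$. Then $L$ is a homomorphic image of the range of $f'$. So
$f'$ maps onto $L$ and has the same kernel as $f$, whence $f'=f$ by
Corollary~\ref{C:L}.

Let $\kappa$ be the intersection of the kernels of all homomorphisms from $N$ to $K$ or
$L$ other than $f$. As $\ker f$ is meet-irreducible in the finite distributive
congruence lattice of $N$, we obtain $\kappa\not\subseteq\ker f$. Hence the congruence
$(\kappa\vee\ker f)/\ker f$ of $L$ contains $\theta$. So there are $w_0$, \dots,
$w_n\in N$, with $f(w_0)=\seq{o,0}$ and $f(w_n)=\seq{o,1}$, such that any two
consecutive ones are related by $\kappa$ or by $\ker f$. Replacing each $w_i$ by
$(w_i\vee w_0)\wedge w_n$, we may assume that every $f(w_i)$ is $\seq{o,0}$ or
$\seq{o,1}$. Choose $i$ with $f(w_i)\neq f(w_{i+1})$. Then
$w_i\mathbin{\kappa}w_{i+1}$. Represent these two elements by terms, and put
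$u_0=w_i\wedge w_{i+1}$ and $v_0=w_i\vee w_{i+1}$.
\end{proof}

In $L$, the values of $u_0$ and $v_0$ always have the same support. Hence $u_0=v_0$
holds in $\PP(H)$, thus in every distributive lattice.

We now take new variables $\vec y=\seq{y_h\mid h\in H}$, and from here on we let $z_h$
stand for the term $\bigwedge_{k\neq h}y_k$. We denote by $u$ and $v$ the terms in
$\vec y$ obtained in this way from $u_0$ and $v_0$.

\begin{definition}
A tuple $\vec y$ of elements of $\BB(D)$ is a \emph{frame}, if $z_h(\vec y)=a_h$ for all
$h\in H$.
\end{definition}

For example, the elements $y_h=\bigvee_{k\neq h}a_k$ form a frame.

\begin{lemma}\label{L:Frame}
Let $\vec y$ be a tuple of elements of $\BB(D)$. If $\vec y$ is a frame, then
$u(\vec y)=\seq{o,0}$ and $v(\vec y)=\seq{o,1}$. Otherwise, $u(\vec y)=v(\vec y)$.
\end{lemma}

\begin{proof}
Let $S$ be the sublattice generated by the elements $z_h=z_h(\vec y)$. Any two of these
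have the same meet. So the supports of the elements of $S$ are the intersection of all
the $\ol{z_h}$ and the unions of some of the $\ol{z_h}$.

If $S$ is full, it follows that the $|H|$ sets $\ol{z_h}$ are exactly the singletons.
Then $\vec z$ is a permutation of $\vec a$, and the conclusion follows from
Lemma~\ref{L:Terms} by applying the natural homomorphism $L\to\BB(D)$.

If $S$ is not full, then $\vec y$ is not a frame, and no support-preserving homomorphism
$S\to L$ sends $\vec z$ to $\vec a$. So each of these homomorphisms identifies
$u(\vec y)$ and $v(\vec y)$. These two elements have the same support, so they are equal
by Lemma~\ref{L:Sub}(2).
\end{proof}

\begin{proposition}\label{P:SI}
Every subdirectly irreducible member $N$ of $\WW$ is of one of the following types:
\begin{itemize}
\item[(a)] $N$ belongs to $\Var(K\times L)$ and satisfies the identity $u=v$;

\item[(b)] $N\cong\BB(D)$ for a $\Phi$-lattice $D$ with more than one element.
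\end{itemize}
\end{proposition}

\begin{proof}
By J\'onsson's Lemma, $N$ is a homomorphic image of a sublattice $S$ of either $K$ or some
$\BB(D)$. In the first case, $N$ is of type (a) by Lemma~\ref{L:Terms}. In the second
case, if $S$ is not full, then $S$ lies in $\Var(L)$ and contains no frame, so $N$ is
again of type (a). If $S$ is full, then, by Lemmas~\ref{L:Sub}(1) and~\ref{L:Quot}, $N$
is either distributive, thus of type (a), or of type (b).
\end{proof}

Every lattice is a subdirect product of subdirectly irreducible quotients, and
quasi-identities are preserved by subdirect products. So Propositions~\ref{P:SD}
and~\ref{P:SI}, with Lemma~\ref{L:Frame} and J\'onsson's Lemma, give the following two
consequences.

\begin{corollary}\label{C:SD}
If $K$ is \jsd, then so is every member of $\WW$.
\end{corollary}

\begin{corollary}\label{C:Test}
Consider a quasi-identity whose variables include $\vec y$. Suppose that it holds in
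every $\BB(D)$ under all assignments where $\vec y$ is a frame, and in every lattice under
all assignments where $u(\vec y)=v(\vec y)$. Then it holds in $\WW$.
\end{corollary}

\section{A finite basis for $\WW$}\label{S:Basis}

All terms in this section contain the variables $\vec y$, which we do not display.
Guided by \eqref{Eq:Ends} and \eqref{Eq:Move}, we put
 \begin{align*}
 b_p&=\bigvee_{h\in p}z_h,&t_p&=\bigwedge_{h\notin p}\ \bigvee_{k\neq h}z_k,\\
 \pi(x)&=(x\vee u)\wedge v,&T_e(x)&=(x\vee z_h)\wedge t_q,
 \end{align*}
where $e\colon p\to q$ is an arc and $q\setminus p=\set{h}$. In every lattice, $\pi$ is a
retraction onto the interval $[u,v]$. By \emph{transporting} along a directed path, we
mean applying the terms $T_e$ for its successive arcs. We define further terms as follows:
\begin{itemize}
\item[---] $\sigma_j(x)$ is obtained by applying $\pi$, transporting once around the
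$j$-th circuit, and applying $\pi$ again.

\item[---] For $g\in\Phi$, we choose effectively a representation
$g=g_{j_1}\cdots g_{j_n}$, and we put
$\tau_g=\sigma_{j_1}\circ\cdots\circ\sigma_{j_n}\circ\pi$.

\item[---] $\iota_p(x)$ is obtained by transporting $x$ from $o$ to $p$ along the circuit
of $p$, with $\iota_o(x)=x$.

\item[---] $\lambda_o(x)=\pi((x\wedge t_o)\vee b_o)$. For $p\neq o$ on the $j$-th circuit,
$\lambda_p(x)$ is obtained by transporting $(x\wedge t_p)\vee b_p$ along the circuit from
$p$ to $o$, and then applying $\tau_{g_j^{-1}}$.

\item[---] $\chi_h(x)=\lambda_p((x\wedge z_h)\vee b_p)$, for a chosen vertex $p$ that is
tight in $p\cup\set{h}$.
\end{itemize}
In every lattice, the terms $\sigma_j$, $\tau_g$, $\lambda_p$, and $\chi_h$ take their
values in $[u,v]$. If $\vec y$ is a frame of $\BB(D)$, then Lemma~\ref{L:Frame} and
\eqref{Eq:Ends}--\eqref{Eq:Read} give
 \begin{equation}\label{Eq:Values}
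 \begin{gathered}
 \sigma_j\seq{o,d}=\seq{o,g_jd},\qquad\tau_g\seq{o,d}=\seq{o,gd},\qquad
 \iota_p\seq{o,d}=\seq{p,d},\\
 \lambda_p(x)=\seq{o,x(p)},\qquad
 \chi_h(x)=\begin{cases}\seq{o,1},&\text{if }h\in\ol{x},\\
 \seq{o,0},&\text{otherwise}.\end{cases}
 \end{gathered}
 \end{equation}

Finally, we write $x\mathbin{\Psi}x'$ for the conjunction of the inequalities
 \begin{gather}
 (x\vee x')\wedge\iota_p(u)\leq x\wedge x',\qquad\text{for all vertices }p,
 \label{Eq:Psi1}\\
 x\vee x'\leq(x\wedge x')\vee\bigvee_p\bigl((x\vee x')\wedge\iota_p(v)\bigr).
 \label{Eq:Psi2}
 \end{gather}

\begin{lemma}\label{L:Q}
Let $N\in\WW$, let $\vec y$ be a tuple of elements of $N$, and put $E=[u,v]$. Then the
following statements hold, for all $x$, $x'\in N$:
\begin{itemize}
\item[(Q1)] $E$ is distributive, each $\sigma_j$ induces an endomorphism of $E$ that fixes
$u$ and $v$, and $\sigma_0\sigma_1\sigma_2$, $\sigma_1\sigma_2\sigma_0$, and
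$\sigma_2\sigma_0\sigma_1$ are the identity on $E$.

\item[(Q2)] Each $\chi_h\colon N\to E$ is a lattice homomorphism whose values are fixed by
the $\sigma_j$. Each $\lambda_p$ preserves meets, and $\lambda_p(x)\leq\chi_h(x)$ for $h\in p$.

\item[(Q3)] Put $\mu_p=\lambda_p(x)\vee\lambda_p(x')$ and
$\chi_A=\bigwedge_{h\in A}\chi_h(x\vee x')$. For every vertex $q$,
 \[
 \lambda_q(x\vee x')=\mu_q\vee
 \bigvee_{e\colon p\to q}\bigl(\chi_{\ol{e}}\wedge\tau_{\gamma_e}(\mu_p)\bigr)
 \vee\bigvee_{q\text{ tight in }A}\chi_A.
 \]

\item[(Q4)] $\Psi$ is a congruence of $N$, and $u\mathbin{\Psi}v$.

\item[(Q5)] If $x\mathbin{\Psi}x'$ and $\lambda_p(x)=\lambda_p(x')$ for all $p$, then $x=x'$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $E$ are the values of $\pi$, and $\Psi$ is defined by equations. So
(Q1)--(Q5) amount to finitely many quasi-identities, and we may use Corollary~\ref{C:Test}.

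Suppose that $u=v$. Then $E$ is a singleton, so (Q1)--(Q3) hold. Also
$\iota_p(u)=\iota_p(v)$, so \eqref{Eq:Psi1} and \eqref{Eq:Psi2} together say that $x=x'$.
This gives (Q4) and (Q5).

Suppose that $\vec y$ is a frame of $\BB(D)$. Then (Q1) and (Q2) follow from
\eqref{Eq:Values}. For (Q3), put $C=\ol{x}\cup\ol{x'}$, so $\chi_A$ is $v$ if
$A\subseteq C$ and $u$ otherwise. If $q$ is tight in $C$, then both sides equal $v$. If
not, then the last join equals $u$, and an arc $e\colon p\to q$ satisfies
$\ol{e}\subseteq C$ only if $\ol{e}=C$. Hence (Q3) is exactly \eqref{Eq:Join}.

Since $\iota_p(v)=\seq{p,1}$ and the vertices cover $H$, the inequality \eqref{Eq:Psi2}
always holds, by \eqref{Eq:Build}. The element $(x\vee x')\wedge\seq{p,0}$ has support
$C\cap p$ and all its coordinates are zero, so \eqref{Eq:Psi1} says that $\ol{x}=\ol{x'}$.
Therefore $\Psi=\theta$, and (Q4) and (Q5) follow.
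\end{proof}

\begin{theorem}\label{T:FB}
The variety $\WW$ is finitely based.
\end{theorem}

\begin{proof}
By McKenzie's theorem, $\Var(K\times L)$ is defined by an identity $\delta$. A lattice of
type (b) contains a frame, so it does not satisfy $u=v$. Hence, by
Proposition~\ref{P:SI}, the first-order sentence
 \begin{equation}\label{Eq:Small}
 (\forall\vec y)(u=v)\ \Longrightarrow\ \delta
 \end{equation}
holds in $\WW$, where $\delta$ stands for its universal closure. By the Compactness Theorem,
some finite set $\Sigma$ of identities of $\WW$ implies both \eqref{Eq:Small} and
(Q1)--(Q5). We prove that every subdirectly irreducible lattice $N$ that satisfies $\Sigma$
belongs to $\WW$.

If $N$ satisfies $u=v$, this follows from \eqref{Eq:Small}. Otherwise, fix a tuple $\vec y$
in $N$ such that $u<v$. By (Q1), $E=[u,v]$ is a $\Phi$-lattice, with $g_j$ acting as
$\sigma_j$; then each $g\in\Phi$ acts as $\tau_g$. Let $F$ be a prime filter of $E$, and let
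$\rho_F\colon E\to\PP(\Phi)$ be the map of Lemma~\ref{L:Prime}. By (Q2), each
$\rho_F\chi_h(x)$ is either $\es$ or $\Phi$. For $x\in N$, let $f_F(x)$ be given by the
support and the coordinates
 \[
 \setm{h\in H}{\rho_F\chi_h(x)=\Phi}\qquad\text{and}\qquad\rho_F\lambda_p(x).
 \]
Condition (B1) follows from (Q2), while (B2) and (B3) follow from (Q3) with $x'=x$. So $f_F$
maps $N$ to $\BB(\PP(\Phi))$. By (Q2), it preserves meets, and the support of
$f_F(x\vee x')$ is the union of the supports of $f_F(x)$ and $f_F(x')$. The image of (Q3)
under $\rho_F$ is the formula \eqref{Eq:Join}, as in the proof of Lemma~\ref{L:Q}. Hence
$f_F$ is a lattice homomorphism.

Let $\kappa$ be the intersection of the kernels of all the $f_F$. Since the $\rho_F$ separate
the elements of $E$, it follows from (Q5) that $\kappa\cap\Psi$ is the zero congruence. By
(Q4), $\Psi$ is a nonzero congruence. As $N$ is subdirectly irreducible, $\kappa$ is zero.
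Therefore, $N$ embeds into a power of $\BB(\PP(\Phi))$, and so $N\in\WW$.
\end{proof}

We fix a finite basis $\Sigma$ of $\WW$.

\section{The identities \Rel{g}}\label{S:Rg}

For $g\in\Phi$, let \Rel{g} be the lattice identity
 \[
 \tau_g(x)=\pi(x),
 \]
in the variables $x$ and $\vec y$. It holds in every lattice that satisfies $u=v$. By
Lemma~\ref{L:Frame} and \eqref{Eq:Values}, it holds in $\BB(D)$ if{f} $g$ acts trivially on
$D$. For a quotient group $G$ of $\Phi$, we put
 \[
 \WW_G=\Var\bigl(K\times\BB(\PP(G))\bigr).
 \]
Thus $\WW_G$ contains $K\times L$, and it satisfies \Rel{g} if{f} $g=1$ in $G$.

\begin{proposition}\label{P:Axioms}
Let $R\subseteq\Phi$, and let $G$ be the quotient of $\Phi$ by the normal closure of $R$.
Then $\WW_G$ is defined by $\Sigma$ together with the identities \Rel{r}, for $r\in R$.
\end{proposition}

\begin{proof}
These identities hold in $\WW_G$. Conversely, let $N$ be a subdirectly irreducible lattice
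that satisfies them, so $N\in\WW$. If $N$ is of type (a), then
$N\in\Var(K\times L)\subseteq\WW_G$. If $N\cong\BB(D)$, then every $r\in R$ acts trivially on
$D$. So $\Phi$ acts through $G$, and $N\in\WW_G$ by Lemma~\ref{L:Regular}.
\end{proof}

\begin{lemma}\label{L:Local}
From a lattice identity $\eps$ one can compute a finite subset $Y$ of $\Phi$ with the
following property. Whether $\BB(\PP(G))$ satisfies $\eps$ depends only on, and can be
computed from, the set of all pairs of elements of $Y$ that are equal in $G$.
\end{lemma}

\begin{proof}
There are finitely many ways to assign supports $A_1$, \dots, $A_n$ to the variables of
$\eps$. Fix one of them. By \eqref{Eq:Build}, the elements of $\BB(D)$ with support $A_i$ are
exactly the joins
 \[
 \bigvee_{h\in A_i}a_h\vee\bigvee_{p\subseteq A_i}\seq{p,d_{i,p}},
 \]
where the $d_{i,p}\in D$ are arbitrary. Using \eqref{Eq:Join}, we compute the supports of the
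two sides of $\eps$, and we express each of their coordinates as a bounded lattice term in
expressions $gd_{i,p}$, with $g\in\Phi$. This computation does not depend on $D$. Let $Y$
consist of all $g$ that occur, for any choice of the $A_i$.

If the two supports differ for some choice, then $\eps$ fails for every $G$. Otherwise, $\eps$
holds in $\BB(\PP(G))$ if{f} finitely many equations between the terms above hold in $\PP(G)$.
For $\xi\in G$, we have $\xi\in gd_{i,p}$ if{f} $g^{-1}\xi\in d_{i,p}$. These conditions can be
given arbitrary truth values, except that $gd_{i,p}$ and $g'd_{i,p}$ get the same value when
$g=g'$ in $G$. Hence each of our equations holds in $\PP(G)$ if{f} it holds in $\two$, once the
expressions $gd_{i,p}$ are treated as variables with these identifications.
\end{proof}

We can now prove the transfer principle:

\begin{theorem}\label{T:Transfer}
The following statements hold, for every quotient group $G$ of $\Phi$:
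\begin{enumerate}
\item $\WW_G=\Var(K\times L)$ if{f} $G$ is trivial.

\item $\WW_G$ is finitely based if{f} $G$ is finitely presented.

\item $\WW_G$ is finitely generated if{f} it is locally finite, if{f} $G$ is finite.

\item $\WW_G$ is generated by its finite members if{f} $G$ is residually finite.

\item All finite members of $\WW_G$ lie in $\Var(K\times L)$ if{f} $G$ has no nontrivial finite
quotient.

\item The equational theory of $\WW_G$ is Turing equivalent to the word problem of~$G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The variety attached to the trivial group is $\Var(K\times L)$, and the identities \Rel{g}
valid in $\WW_G$ determine the kernel of $\Phi\to G$.

(2) One direction follows from Proposition~\ref{P:Axioms}. Conversely, if $\WW_G$ is finitely
based, then, by compactness, it is defined by $\Sigma$ and the \Rel{r} for $r$ in a finite subset
$R$ of the kernel. By Proposition~\ref{P:Axioms} and the observation made in (1), the kernel is
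the normal closure of $R$.

(3) If $G$ is finite, then so is $K\times\BB(\PP(G))$. If $G$ is infinite, then the atoms $a_h$
and $\seq{o,\set{1}}$ generate an infinite sublattice of $\BB(\PP(G))$, since it contains every
$\seq{o,\set{g}}$.

(4) and (5). By Proposition~\ref{P:SI}, a finite subdirectly irreducible member of $\WW_G$ either
is of type (a), or has the form $\BB(D)$ for a finite $D$ on which $\Phi$ acts through $G$. In the
latter case, it belongs to $\WW_Q$ for a finite quotient $Q$ of $G$, namely, the image of $G$ in
the automorphism group of $D$. Conversely, $\WW_Q\subseteq\WW_G$ for every such $Q$, by
Proposition~\ref{P:Axioms}. So the finite members of $\WW_G$ generate the join of the varieties
$\WW_Q$, where $Q$ ranges over the finite quotients of $G$. Now (5) follows from (1).

If this join is $\WW_G$ and $g\neq1$ in $G$, then \Rel{g} fails in some $\WW_Q$, so $g\neq1$ in
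$Q$. Conversely, let $G$ be residually finite and let $\eps$ fail in $\WW_G$. Take $Y$ as in
Lemma~\ref{L:Local}, and choose $Q$ in which elements of $Y$ that are distinct in $G$ remain
distinct. Then $\eps$ fails in $\WW_Q$. This proves (4).

(6) We have $g=1$ in $G$ if{f} $\WW_G$ satisfies \Rel{g}. The reduction in the other direction is
given by Lemma~\ref{L:Local}, since $K$ is finite.
\end{proof}

This brings us to our main result. Recall that $K$ is an arbitrary finite lattice and that $m\geq3$
is any integer for which $L\notin\Var(K)$.

\begin{theorem}\label{T:Main}
There is a computable sequence $\seq{\eps_n\mid n<\omega}$ of lattice identities such that:
\begin{enumerate}
\item each $\eps_n$ defines a variety that either equals $\Var(K\times L)$ or has an undecidable
equational theory;

\item the set of all $n$ such that $\eps_n$ defines $\Var(K\times L)$ is not recursive.
\end{enumerate}
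If $K$ is \jsd, then so is every lattice that satisfies one of the~$\eps_n$.
\end{theorem}

\begin{proof}
Let $\Pi$ be a finitely presented group with unsolvable word problem, and let
$\seq{w_n\mid n<\omega}$ list the words in its generators. By Proposition~\ref{P:AR}, we can compute
a finite subset $R_n$ of $\Phi$ such that the quotient $G_n$ of $\Phi$ by the normal closure of $R_n$
is isomorphic to $\Pi(w_n)$. Let $\eps_n$ be a single identity equivalent to $\Sigma$ together with
the \Rel{r}, for $r\in R_n$. As $\Sigma$ is a fixed finite set, $\eps_n$ is computable from $n$. By
Proposition~\ref{P:Axioms}, it defines $\WW_{G_n}$.

If $w_n=1$ in $\Pi$, then $G_n$ is trivial and $\WW_{G_n}=\Var(K\times L)$. Otherwise, $G_n$ contains
$\Pi$, so its word problem is unsolvable. By Theorem~\ref{T:Transfer}(6), the equational theory of
$\WW_{G_n}$ is then undecidable; in particular, $\WW_{G_n}\neq\Var(K\times L)$. This proves (1) and
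(2). The last assertion follows from Corollary~\ref{C:SD}.
\end{proof}

\begin{corollary}\label{C:Rice}
Consider a property of finitely based lattice varieties that holds for $\Var(K\times L)$ and implies
decidability of the equational theory. Then no algorithm decides whether the variety defined by a
given identity has this property. In particular, this applies to each of the following:
\begin{enumerate}
\item being equal to $\Var(K\times L)$;
\item being finitely generated;
\item being locally finite;
\item being generated by its finite members;
\item having a decidable equational theory.
\end{enumerate}
\end{corollary}

\begin{proof}
The variety defined by $\eps_n$ has the property if{f} it equals $\Var(K\times L)$.
\end{proof}

Thompson's group $V$ is infinite, simple, and has a finite presentation on two generators, see
C. Bleak and M. Quick \cite{BlQu}. Applying Theorem~\ref{T:Transfer} to this group, with $K$ trivial,
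we obtain the following:

\begin{corollary}\label{C:Burnside}
There is a finitely based variety of \jsd\ lattices that is not locally finite and has the same finite
members as $\Var(L)$.
\end{corollary}

\section{The subvarieties of $\SUB_2$}\label{S:SUB2}

We now show that none of this can happen inside $\SUB_2$. For positive integers $k\leq l$, let $P_{k,l}$
be the poset $I\cup\set{c}\cup J$, where $|I|=k$, $|J|=l$, and the only strict inequalities are those
given by $i<c<j$, for $i\in I$ and $j\in J$. A subset is order-convex if{f} it contains $c$ whenever it
meets both $I$ and $J$. We put
 \[
 C_{k,l}=\Co(P_{k,l}),\qquad
 C_{0,l}=\setm{X\in C_{1,l}}{c\in X\Rightarrow I\subseteq X},\qquad C_{0,0}=\two.
 \]
Observe that $C_{0,l}$ is a sublattice of $C_{1,l}$. We order
$\Delta=\setm{(k,l)\in\omega^2}{k\leq l}$ componentwise. For the set $\J(N)$ of join-irreducible
elements, the join-dependency relation $\DD$, and minimal nontrivial join-covers, we refer to
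\cite[Chapter~2]{FJN}.

\begin{lemma}\label{L:SI2}
The finite subdirectly irreducible members of $\SUB_2$ are, up to isomorphism, the $C_{k,l}$ with
$(k,l)\in\Delta$. Moreover, $C_{k,l}\in\Var(C_{k',l'})$ if{f} $(k,l)\leq(k',l')$.
\end{lemma}

\begin{proof}
Let $N\in\SUB_2$ be finite and subdirectly irreducible, with $|N|>2$. Every element of $\J(N)$ can be
reached by a $\DD$-sequence from one element $p$. By \cite[Proposition~3.4 and Theorem~3.7]{SeWe2}, there
is no sequence $x\DD y\DD z$. So every $x\in\J(N)\setminus\set{p}$ is join-prime and satisfies $p\DD x$.
By \cite[Lemma~3.1 and Proposition~3.6]{SeWe2}, all minimal nontrivial join-covers have two elements, and
$\J(N)\setminus\set{p}$ splits into nonempty sets $A$ and $B$ such that $p\leq x\vee y$ if{f} one of $x$,
$y$ lies in $A$ and the other in $B$.

The set $A\cup B$ is an antichain. Indeed, let $x<x'$ in $A\cup B$. If they lie in different parts, then
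$p\leq x'$, which is impossible. If they lie in the same part, take a minimal nontrivial join-cover
$\set{x',y}$ of $p$; then $p\leq x\vee y$ contradicts its minimality. So the minimal nontrivial join-covers
of $p$ are exactly the pairs $\set{a,b}$ with $a\in A$ and $b\in B$.

Suppose that $a<p$ for some $a\in A$. Then $a\leq a'\vee b$ for all $a'\in A$ and $b\in B$, whence
$A=\set{a}$, because $a$ is join-prime. No $b\in B$ lies below $p$, for otherwise $p=a\vee b$. A finite
lattice is determined by the order and the minimal nontrivial join-covers of its join-irreducible
elements. Hence $N\cong C_{0,|B|}$ in this case, and symmetrically if some element of $B$ lies below $p$.
In the remaining case, $N\cong C_{k,l}$ with $\set{k,l}=\set{|A|,|B|}$. Conversely, each $C_{k,l}$ with
$l\geq1$ has one join-irreducible element that is $\DD$-related to all the others, so it is subdirectly
irreducible.

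Surjections $I'\to I$ and $J'\to J$ induce, by inverse images, an embedding of the corresponding lattices.
It follows that $C_{k,l}$ embeds into $C_{k',l'}$ whenever $(k,l)\leq(k',l')$.

Conversely, let $C_{k,l}\in\Var(C_{k',l'})$. We may assume that $l\geq1$, so $C_{k,l}$ is not distributive
and $l'\geq1$. By J\'onsson's Lemma, $C_{k,l}$ is a quotient of a sublattice $S$ of $C_{k',l'}$, whose
underlying poset we write $I'\cup\set{c'}\cup J'$. Taking least preimages, we identify
$\J(C_{k,l})=\set{p}\cup A\cup B$ with a subset of $\J(S)$; this preserves the order and the minimal
nontrivial join-covers. Every element of $\J(S)$ is, for some point $z$, the least member $s(z)$ of $S$ that
contains $z$. It is join-prime if $z\neq c'$, so $p=s(c')$. Every minimal nontrivial join-cover of $s(c')$
has the form $\set{s(i),s(j)}$, where $i\in I'$, $j\in J'$, $s(i)\cap J'=\es$, and $s(j)\cap I'=\es$. Hence,
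up to exchanging $A$ and $B$, we have $A\subseteq s[I']$ and $B\subseteq s[J']$. If $k'=0$, then in addition
the element of $A$ lies below $p$, so $k=0$. In every case, $(k,l)\leq(k',l')$.
\end{proof}

\begin{theorem}\label{T:SUB2}
The map $\mathbf{U}\mapsto\setm{(k,l)\in\Delta}{C_{k,l}\in\mathbf{U}}$ is an isomorphism from the lattice of
subvarieties of $\SUB_2$ onto the lattice of lower subsets of $\Delta$. There are countably many
subvarieties, and all of them are finitely based. It is decidable whether a given identity defines a
finitely generated subvariety of $\SUB_2$, and whether two given identities define the same subvariety.
\end{theorem}

\begin{proof}
Since $\SUB_2$ is locally finite \cite[Theorem~4.10]{SeWe2}, each subvariety is generated by the $C_{k,l}$
that it contains. Let $\Lambda$ be a lower subset of $\Delta$. A finite member of the variety generated by
the $C_\lambda$, for $\lambda\in\Lambda$, is a quotient of a finite free lattice of that variety, and the
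latter embeds into a finite product of lattices $C_\lambda$. By J\'onsson's Lemma and Lemma~\ref{L:SI2}, this
variety therefore corresponds to $\Lambda$. This proves the first assertion.

By Dickson's Lemma, the complement of a lower subset has finitely many minimal elements, so there are
countably many lower subsets. For each minimal $(k,l)$ with $C_{k,l}\notin\mathbf{U}$, choose an identity of
$\mathbf{U}$ that fails in $C_{k,l}$. These identities, added to a finite basis of $\SUB_2$, define
$\mathbf{U}$.

Finally, $n$ elements of $C_{k,l}$ cut each of $I$ and $J$ into at most $2^n$ blocks. Hence they lie in a
copy of $C_{k',l'}$, where $k'=\min\set{k,2^n}$ and $l'=\min\set{l,2^n}$. So an identity in $n$ variables
holds in $C_{k,l}$ if{f} it holds in $C_{k',l'}$. Its lower subset is thus determined by finitely many
evaluations, and it is finite if{f} it omits $(0,2^n)$.
\end{proof}

\section{Open problems}\label{S:Pbs}

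If the vertex $p$ is tight in $p\cup\set{h}$, then $\seq{p,1}$ lies below the join of three atoms of $L$, but
not below the join of any two of them. Hence $L$ is not dually $2$-distributive, and so $L\notin\SUB$. The gap
between Theorems~\ref{T:Main} and~\ref{T:SUB2} suggests our first question.

\begin{problem}\label{Pb:SUB}
Is local finiteness decidable for finitely based subvarieties of $\SUB$, or at least of $\SUB_3$?
\end{problem}

\begin{problem}
Does Corollary~\ref{C:Rice}(2) remain true for identities that imply modularity, or for identities that imply
both semidistributive laws?
\end{problem}

\begin{problem}
For which finite lattices $N$ is the set of all identities that define $\Var(N)$ recursive? Is it
nonrecursive whenever $\Var(N)$ contains the $326$-element lattice~$L$?
\end{problem}

\begin{problem}
Is the set of all lattice identities that define locally finite varieties recursively enumerable?
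\end{problem}

\end{document}
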